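\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand \z {\mathbf z}
\newcommand \N {\mathbb N}
\newcommand \Z {\mathbb Z}
\newcommand \R {\mathbb R}
\newcommand \F {\mathcal F}
\newcommand \m {\mathfrak m}
\newcommand \Tor {\operatorname{Tor}}
\newcommand \Ext {\operatorname{Ext}}
\newcommand \gr {\operatorname{gr}}
\newcommand \ord {\operatorname{ord}}
\newcommand \ann {\operatorname{ann}}
\newcommand \q {\mathrm q}
\newcommand \pair[1] {\langle #1 \rangle}

\begin{document}

\title{Poincar\'e series of normal affine monoids of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be the monoid of lattice points in a pointed rational cone of dimension three.
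We prove that the multi-graded Poincar\'e series of $\Lambda$ is rational, and give a formula for it which does not depend on the field.
Hence the Frobenius complexes of $\Lambda$ have torsion-free homology.
We also prove that all finitely generated modules over the associated toric singularity have rational Poincar\'e series with a common denominator.
Three is the largest rank for which this holds.
The main step is a theorem on self-associated sets of points in projective space.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an affine monoid and $K$ a field.
The multi-graded Poincar\'e series
\[ P_\Lambda(t,\z) = \sum_{i \in \N} \sum_{\lambda \in \Lambda} \dim_K \Tor^{K[\Lambda]}_{i,\lambda}(K,K) \, t^i \z^\lambda \]
records the homology of all Frobenius complexes of $\Lambda$, that is, of the order complexes of its open intervals.
This is due to Laudal and Sletsj{\o}e~\cite{LS}, who also proved rationality of the Poincar\'e series for normal monoids of rank two.

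Whether $P_\Lambda$ is rational is the question behind \cite{PRS} and \cite{To}.
Tounai~\cite{To} showed that rationality is preserved when a root of a reducible element is adjoined.
It also holds for generic toric rings~\cite{GPW} and for a family of lattice simplices~\cite{BD}.
Without normality it fails already in ranks one and two \cite{FR,RS}.

For normal monoids of rank three, the closest results known to us concern cones over lattice polygons with at least four boundary points.
Their algebras are Koszul by Bruns, Gubeladze and Trung~\cite{BGT}.
Over an algebraically closed field of characteristic zero, a theorem of Conca, Iyengar, Nguyen and R\"omer~\cite{CINR} gives rationality for their modules.
A general normal monoid of rank three is not homogeneous, and its tangent cone need not be reduced, irreducible or quadratic.

In this paper we settle rank three.
Let $H(s,\z)$ be the Hilbert series of the tangent cone of $K[\Lambda]$, and $H^\q(s,\z)$ that of the algebra defined by its quadratic relations alone.
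The main theorem says that the latter algebra is always Koszul, and that
\[ P_\Lambda(t,\z) = \frac{t}{(1+t) H^\q(-t,\z) - H(-t,\z)} \]
for every normal $\Lambda$ of rank three and every field.
At $\z = 1$ this is $(1+t)^3$ divided by a polynomial of degree at most three.
The theorem also gives rationality, with a common denominator, for all finitely generated modules.
An observation of Roos~\cite{Ro} shows that this last statement fails in every higher rank.
We do not treat the residue field in higher rank.

The proof reduces to a self-associated set of $2n+2$ points in $\mathbb P^n$.
We show that if such a set is $3$-connected and not on a rational normal curve, then some Artinian reduction of it has an exact pair of zero divisors.
The use of such pairs comes from Conca, Rossi and Valla~\cite{CRV}, Henriques and \c Sega~\cite{HS}, and \cite{CINR}.
For smooth canonical curves, Koszulness goes back to Vishik and Finkelberg~\cite{VF}.
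Those works rely on generic algebras or on points in linearly general position, and neither is available here.
We use instead a tangent space argument modelled on Martens' theorem on special divisors~\cite{Ma}.
The shape of the formula above is that of L\"ofwall's formula~\cite{Lo} for local rings with $\m^3 = 0$.

Section~\ref{sec:pre} collects the homological tools, and Section~\ref{sec:points} deals with sets of points.
The main theorem occupies Section~\ref{sec:main}.
Its consequences are drawn in Section~\ref{sec:app}, and Section~\ref{sec:exa} contains examples.

\section{Preliminaries} \label{sec:pre}

\subsection{Frobenius complexes}

A \emph{normal affine monoid of rank $d$} is a monoid $\Lambda = C \cap \Z^d$, where $C \subset \R^d$ is a pointed rational polyhedral cone of dimension $d$.
It is ordered by $\lambda \le \lambda + \mu$ for $\mu \in \Lambda$.
For $\lambda \ne 0$, the \emph{Frobenius complex} $\F(\lambda;\Lambda)$ is the order complex of the finite poset $(0,\lambda)$.
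By \cite{LS},
\begin{equation} \label{eq:LS}
\Tor^{K[\Lambda]}_{i,\lambda}(K,K) \cong \widetilde H_{i-2}(\F(\lambda;\Lambda);K).
\end{equation}

\subsection{Poincar\'e series of modules}

Modules are finitely generated.
For a local ring $(R,\m,K)$ we write $P^R_M = \sum_i \dim_K \Tor^R_i(M,K) t^i$.
We call $R$ \emph{strongly good} if there is an $N$ such that
\[ (1+t)^N P^R_M / P^R_K \in \Z[t] \qquad \text{for all $R$-modules $M$.} \]
Taking $M = R$, we see that $(1+t)^N/P^R_K$ is then a polynomial.
It is a common denominator of all the $P^R_M$.

A \emph{graded algebra} is commutative and generated in degree one, unless stated otherwise.
We call it strongly good if its localization at the irrelevant ideal is so.

\begin{lem} \label{lem:good}
\begin{enumerate}
\item Let $z \in \m \setminus \m^2$ be a non-zero-divisor. Then $P^R_K = (1+t) P^{R/z}_K$, and $R$ is strongly good if and only if $R/z$ is.
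\item An algebra retract of a strongly good ring is strongly good.
\item A fibre product over $K$ of two strongly good rings is strongly good.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For an $R/z$-module $M$ we have $P^R_M = (1+t) P^{R/z}_M$ by Nagata's theorem (see \cite{Av}).
For an $R$-module $M$ with first syzygy $M'$ we have $P^R_M = \dim_K (M/\m M) + t P^{R/z}_{M'/zM'}$.

(2) If $S$ is a retract of $R$, then $P^R_M = P^R_S P^S_M$ for all $S$-modules $M$ \cite{He}.
Thus $P^S_M/P^S_K = P^R_M/P^R_K$.

(3) Let $R = R_1 \times_K R_2$.
By \cite{DK}, we have $1/P^R_K = 1/P^{R_1}_K + 1/P^{R_2}_K - 1$, and a second syzygy over $R$ is the direct sum of an $R_1$-module and an $R_2$-module.
Each $R_i$ is a retract of $R$, so the identity in (2) applies to both summands.
\end{proof}

A surjection $Q \to B$ with kernel in the square of the maximal ideal is \emph{Golod} if
\[ P^B_K = \frac{P^Q_K}{1 - t(P^Q_B - 1)}. \]
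If in addition $Q$ is a complete intersection, then $B$ is strongly good.
This is a theorem of Levin \cite[Proposition 5.18]{AKM}.

\subsection{Koszul algebras}

The Koszul property passes to retracts and fibre products, and in both directions between $B$ and $B/z$ for a linear non-zero-divisor $z$.
If $B$ is Koszul, each $B_{\ge r}$ has a linear resolution over $B$ (see \cite{BF,PP}).
The \emph{quadratic cover} $B^\q$ of a graded algebra $B$ is the symmetric algebra of $B_1$ modulo the quadratic relations of $B$.
The next three lemmas are known in substance; we prove them in the form needed.

\begin{lem} \label{lem:golod}
Let $Q$ be a Koszul algebra and $B = Q/I$, where $I$ is zero or has a linear resolution with generators of degree $r \ge 2$.
Then $Q \to B$ is Golod.
If $r = 2$, then $B$ is Koszul and $Q \to B/B_{\ge 3}$ is also Golod.
\end{lem}

\begin{proof}
Let $F$ be a minimal differential graded algebra resolution of $K$ over $Q$.
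Grade $F \otimes_Q B$ by internal degree minus homological degree, and call this the weight.
The differential raises the weight by one, and $H_{>0}(F \otimes_Q B)$ has weight $r-1$.

By Golod's criterion \cite{Le}, it suffices to construct a trivial Massey operation.
This assigns to each tuple from a basis of $H_{>0}$ an element $\mu(h_1,\dots,h_k)$ of positive weight, such that $\mu(h)$ represents $h$ and
\[ \partial \mu(h_1,\dots,h_k) = \sum_{i=1}^{k-1} \pm \mu(h_1,\dots,h_i) \mu(h_{i+1},\dots,h_k) \]
with the usual signs.
We choose $\mu(h_1,\dots,h_k)$ of weight $k(r-2)+1$, by induction on $k$.
This is possible because, for $k \ge 2$, the right side is a cycle of weight $k(r-2)+2 > r-1$.

Let $r = 2$.
The graded Golod formula shows that $B$ is Koszul.
The positive-degree homology of $F \otimes_Q B/B_{\ge 3}$ consists of the same classes of weight one, together with classes of weight two.
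Keep the old values of $\mu$, and put $\mu = 0$ whenever $k \ge 2$ and some argument has weight two.
This works because weight three vanishes.
\end{proof}

\begin{lem} \label{lem:lift}
Let $T$ be a quadratic algebra and $z \in T_1$.
If $T/z$ is Koszul and multiplication by $z$ is injective on $T_{\le 2}$, then $z$ is a non-zero-divisor and $T$ is Koszul.
\end{lem}

\begin{proof}
Consider the spectral sequence
\[ E^2_{i,j} = \Tor^{T/z}_i(K,K) \otimes \Tor^T_j(T/z,K) \Longrightarrow \Tor^T_{i+j}(K,K). \]
The term $E^2_{0,2} = (\ann z)(-1) \otimes_T K$ lies in degrees at least $4$, while $E^2_{2,1}$ and $E^2_{3,0}$ lie in degree $3$.
So it survives to $\Tor^T_2(K,K)$, which lies in degree $2$.
Hence $\ann z = 0$.
\end{proof}

\begin{lem}[cf.\ \cite{HS}] \label{lem:exact}
Let $K$ be algebraically closed, and $G$ a graded Gorenstein algebra with Hilbert series $1 + nt + nt^2 + t^3$, where $n \ge 3$.
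Suppose that non-zero $x, y \in G_1$ satisfy $(\ann x)_1 = Ky$ and $(\ann y)_1 = Kx$.
Then $G$ is Koszul, and both $G$ and $G/G_3$ are strongly good.
\end{lem}

\begin{proof}
Both $xG$ and $yG$ have Hilbert series $t + (n-1)t^2 + t^3$, so their length is half that of $G$.
Thus $\ann x = yG$ and $\ann y = xG$.
The rings $G' = G/x$ and $G/y$ are then Gorenstein with Hilbert series $1 + (n-1)t + t^2$.
By Lemma~\ref{lem:golod} and Levin's theorem, it suffices to find a complete intersection of quadrics $Q$ mapping onto $G$ with $\Tor^Q_i(G,K)$ in degrees at most $i+1$ and $Q_1 = G_1$.

If $n = 3$, then $G/x$ and $G/y$ are complete intersections of two quadrics.
Since $xy = 0$ in $G^\q$, the length of $G^\q$ is at most $4 + 4$.
So $G = G^\q$ is defined by three quadrics, and we take $Q = G$.

Let $n \ge 4$.
The elements of square zero in $G'_1$ form a cone of dimension at least two.
Hence there are $u, v \in G_1$ with $u^2 = xv$ and $u \notin Kx + Ky$.
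Let $Q$ be the symmetric algebra of $G_1$ modulo the regular sequence $xy, u^2 - xv$.
The periodic complex with maps $x$ and $y$ resolves $Q' = Q/x$ over $Q$, and stays exact after tensoring with $G$.
Therefore $\Tor^Q(G,K) = \Tor^{Q'}(G',K)$.

The ring $Q'/u$ is a polynomial ring, resolved over $Q'$ by repeated multiplication by $u$.
As $uG'_1 = G'_2$, the module $\Tor_j^{Q'}(G',Q'/u)$ lies in degrees at most $j+1$.
By change of rings, $\Tor^{Q'}_i(G',K)$ lies in degrees at most $i+1$.
\end{proof}

\subsection{Finite sets of points}

Let $K$ be algebraically closed, $\Gamma$ a finite set, and $E = K^\Gamma$ the algebra of functions on $\Gamma$.
A \emph{unit} is a function without zeros.
We fix a unit $w$ and the form $\pair{a,b} = \sum_p w_p a_p b_p$.
A product of subspaces of $E$ means the span of the products of their elements.

For a subspace $V \subset E$ and $S \subset \Gamma$, let $V|_S \subset K^S$ be the restriction of $V$, and $V(S)$ the subspace of elements supported in $S$.
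In $K^S$ we have $(V|_S)^\perp = V^\perp(S)$.
The function
\[ \sigma(S) = 2 \dim V|_S - |S| = |S| - 2 \dim V^\perp(S) \]
is submodular.
If $V$ contains a unit, then $R(V) = \bigoplus_{j \ge 0} V^j$ is the homogeneous coordinate ring of the image of $\Gamma$ in $\mathbb P(V^*)$.
Each unit in $V$ is a non-zero-divisor of $R(V)$.

For $\psi \in E$, let $L_j(\psi)$ be the span of $1, \psi, \dots, \psi^j$.
We often use two facts about an injective $\psi$.
A polynomial of degree less than $|\Gamma|$ which vanishes at $\psi$ is zero.
A subspace which contains a unit and is stable under $\psi$ is all of $E$.

\section{Self-associated sets of points} \label{sec:points}

In this section $K$ is algebraically closed.
Until Corollary~\ref{cor:gor}, we assume that $V = V^\perp$ and $\dim V = m \ge 2$, so that $|\Gamma| = 2m$.
Such sets of points are called self-associated \cite{EP}.
Here $\sigma(S) = \sigma(\Gamma \setminus S)$.
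We also assume \emph{$3$-connectedness}:
\begin{equation} \label{eq:conn}
\sigma(S) \ge 2 \qquad (2 \le |S| \le 2m-2).
\end{equation}
In particular, every non-zero element of $V$ is non-zero at three or more points.
For $f \in E$ put $Y_f = \{\, v \in V \mid fv \in V \,\}$.

\begin{thm} \label{thm:points}
One of the following holds.
\begin{enumerate}
\item[(a)] $V = y L_{m-1}(\psi)$ for a unit $y$ and an injective $\psi$.
\item[(b)] $m \ge 4$, and there are a unit $z \in V$ and $\varphi, \psi \in E$ such that $z, \psi z$ is a basis of $Y_\varphi$ and $z, \varphi z$ is a basis of $Y_\psi$.
\end{enumerate}
\end{thm}

Case (a) says that the points lie on a rational normal curve.
It holds for $m = 2$, since the points are distinct.
For $m = 3$ the six points lie on a conic because $V^2 \subset 1^\perp$, and no three are collinear by \eqref{eq:conn}.
So (a) holds again.
We assume $m \ge 4$ and divide the proof into five lemmas.

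For $S \subset \Gamma$ put $Y'_f(S) = \{\, v \in V|_S \mid fv \in V|_S \,\}$.
Multiplication by $f$ gives maps $V(S) \to K^S/V(S)$ and $V|_S \to K^S/(V|_S)$, which are transposes of each other.
Comparing kernels, we get
\begin{equation} \label{eq:index}
\dim Y'_f(S) = \dim Y_f(S) + \sigma(S).
\end{equation}
Let $N_f \subset E$ be the sum of the spaces $Y_f(S) Y'_f(S)$ over all $S$.
It contains $Y_f^2$.

\begin{lem} \label{lem:tangent}
Let $f$ be a morphism from an irreducible variety to $E$.
At a general point, the image of its differential is orthogonal to $N_f$.
In particular, if $W \subset E$ is irreducible and locally closed, then $\dim N_f \le 2m - \dim W$ for general $f \in W$.
\end{lem}

\begin{proof}
On a dense smooth open set, each $Y_f(S)$ is a vector bundle.
Let $v$ be a local section, and let primes denote derivatives along a tangent vector.
Then $v'$ and $f'v + fv'$ lie in $V(S)$.
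For $u \in Y'_f(S)$ it follows that $\pair{f', vu} = -\pair{v', fu} = 0$.
\end{proof}

The space $Y_f$ is the radical of the symmetric form $\pair{fu,v}$ on $V$.
Symmetric matrices of corank at least two have codimension three.
So each irreducible component of the non-empty set $\{\, f \mid \dim Y_f \ge 2 \,\}$ has codimension at most three in $E$.
Fix a component $W$.

\begin{lem} \label{lem:pencil}
For general $\varphi \in W$, every non-zero element of $Y_\varphi$ has at most one zero.
Hence $Y_\varphi = z L_1(\psi)$ for a unit $z$ and an injective $\psi$, and $\dim W = 2m-3$.
\end{lem}

\begin{proof}
We have $\dim N_\varphi \le 3$ by Lemma~\ref{lem:tangent}.
Suppose that $0 \ne y \in Y_\varphi$ has support $S$ with $|S| \le 2m-2$.
By \eqref{eq:conn} and \eqref{eq:index}, the space $y Y'_\varphi(S)$ has dimension at least three, so it equals $N_\varphi$.
Since $Y_\varphi^2 \subset N_\varphi$, all of $Y_\varphi$ is supported in $S$.
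But $\dim Y_\varphi \ge 2$, so some non-zero element has a smaller support $S_1$.
The same argument shows that $y$ is supported in $S_1$, which is absurd.

It follows that $Y_\varphi$ has dimension two, has no common zero, and separates points.
Finally, $Y_\varphi^2 = z^2 L_2(\psi)$ has dimension three, so $\dim W \le 2m-3$.
\end{proof}

Let $\mathcal B$ be the variety of triples $(\varphi,z,\psi)$, where $\varphi$ lies in a small dense open subset of $W$, $z$ is a unit, and $z, \psi z$ is a basis of $Y_\varphi$.
It is irreducible of dimension $2m+1$.
Let $\Psi$ be the closure of its image under $\psi$.
At a general point of $\mathcal B$, put
\[ X = Y_\psi, \qquad l = \dim X, \qquad M = zX + \varphi z X. \]
The space $X$ contains the independent elements $z$ and $\varphi z$.
As $\psi$ is not constant, $2 \le l \le m-1$.
Moreover $\dim M \le 2l-1$, since $\varphi z^2$ lies in both summands.
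If $l = 2$, then (b) holds.
From now on we assume $l \ge 3$, and we prove (a).

\begin{lem} \label{lem:mds}
We have $\dim \Psi \ge 2(m-l)+1$.
For general $\psi \in \Psi$, we have $X = x L_{l-1}(\theta)$ for a unit $x$ and an injective $\theta$.
\end{lem}

\begin{proof}
For a tangent vector $(\varphi',z',\psi')$ of $\mathcal B$, the derivatives of $z$, $\varphi z$, $\psi z$ and $\varphi\psi z$ lie in $V$.
These linear conditions force $\varphi' \perp Y_\varphi^2$.
If $\varphi' = 0$, they force $z', (\psi z)' \in Y_\varphi$.
So they define a space of dimension at most $(2m-3)+4$, which must be the tangent space.

Consequently, $\psi'$ is in the image of the differential if and only if there are $a, b \in V$ with
\[ \psi' z + \psi a \in V \quad \text{and} \quad \psi' \varphi z + \psi b \in V; \]
here $a = z'$ and $b = (\varphi z)'$.
Since $V + \psi V = X^\perp$, this image is $M^\perp$.
We obtain the bound on $\dim \Psi$, and Lemma~\ref{lem:tangent} gives
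\begin{equation} \label{eq:NM}
X^2 \subset N_\psi \subset M.
\end{equation}

We now show that a non-zero element of $X$ has at most $l-1$ zeros.
Let $s \in X$ be non-zero with minimal support $S$, and put $Z = \Gamma \setminus S$.
Then $X(S) = Ks$ and $\dim X|_Z = l-1$.
Let
\[ B = \{\, b \in X|_Z \mid \varphi b \in X|_Z \,\}. \]
We have $\dim M|_Z = 2(l-1) - \dim B$, and hence $\dim M(S) \le \dim B + 1$.
By \eqref{eq:NM}, $M(S)$ contains $s Y'_\psi(S)$, which has dimension $1 + \sigma(S)$.
Therefore
\[ \sigma(S) \le \dim B. \]

On the other hand, $B + \psi B \subset Y'_\varphi(Z)$, because $X + \psi X \subset V$.
Lemma~\ref{lem:pencil} gives $Y_\varphi(Z) = 0$, since $|S| \ge 2$.
By \eqref{eq:index},
\[ \dim (B + \psi B) \le \sigma(Z) = \sigma(S) \le \dim B. \]
So $B$ is stable under $\psi$.
It contains the unit $z|_Z$, so $B = K^Z$ and $|Z| = l-1$, as claimed.

Thus $X$ maps $\Gamma$ to $2m$ points in linearly general position in $\mathbb P^{l-1}$.
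By \eqref{eq:NM} they impose at most $2l-1$ conditions on quadrics.
Castelnuovo's lemma, valid in every characteristic \cite{EH}, says that at least $2r+3$ points in linearly general position in $\mathbb P^r$ which impose at most $2r+1$ conditions on quadrics lie on a rational normal curve.
It applies with $r = l-1$, since $2m \ge 2l+2$.
\end{proof}

\begin{lem} \label{lem:mobius}
For general $\psi \in \Psi$, we have $Y_\psi = y L_{l-1}(\psi)$ for a unit $y$.
\end{lem}

\begin{proof}
Consider the pairs $(\psi,\theta)$ of Lemma~\ref{lem:mds}.
For a given $\psi$, we may replace $\theta$ by any M\"obius transform with finite values, which gives three parameters.

Conversely, if $u \in E$ and $uX \subset V$, then $uz \in Y_\varphi$.
So $L_1(\psi) = \{\, u \mid uX \subset V \,\}$.
As $\theta$ determines $X$ up to a unit factor, it determines $\psi$ up to a M\"obius transformation.
Hence some irreducible family of pairs dominates $\Psi$ and has an image of dimension at least $\dim \Psi$ under $\theta$.
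For its general member, Lemma~\ref{lem:tangent} gives $\dim Y_\theta^2 \le 2l-1$.

The space $Y_\theta$ contains $x L_1(\psi) L_{l-2}(\theta)$.
So $L_2(\psi) L_{2l-4}(\theta)$ has dimension at most $2l-1 < 2m$.
The dimension of $L_2(\psi) L_j(\theta)$ is three for $j = 0$, and it increases strictly until the space is $E$.
Thus each of the first $2l-4$ steps increases it by exactly one.

By the first step, there are polynomials $a_1, a_2, b_1, b_2$ of degree at most two, with $a_1, a_2$ independent, such that $\theta a_i(\psi) = b_i(\psi)$.
Then $a_1 b_2 = a_2 b_1$ as polynomials.
Write $a_i = \alpha c_i$ and $b_i = \beta c_i$ with $\alpha, \beta$ coprime.
Since $c_1, c_2$ are independent, $\beta/\alpha$ has degree at most one.
It is not constant, because $\theta$ is injective and $c_1, c_2$ have at most one common zero.
So $c_1, c_2$ span the polynomials of degree at most one, and $\theta = \beta(\psi)/\alpha(\psi)$ at every point.
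We take $y = x/\alpha(\psi)^{l-1}$.
\end{proof}

Now $V \supset y L_l(\psi)$, so the next lemma finishes the proof of Theorem~\ref{thm:points}.

\begin{lem}
We have $l = m-1$.
\end{lem}

\begin{proof}
Suppose that $d = m - l \ge 2$.
Replacing $\psi$ by $1/(\psi-\alpha)$ and $y$ by $y(\psi-\alpha)^l$ turns $\pair{y^2,\psi^{2l+1}}$ into $\sum_p w_p y_p^2/(\psi_p - \alpha)$.
This is a non-zero rational function of $\alpha$.
Since $\Psi$ is stable under M\"obius transformations, $\pair{y^2,\psi^{2l+1}} \ne 0$ for general $\psi \in \Psi$.

The pairs $(y,\psi)$ of Lemma~\ref{lem:mobius} form a variety of dimension at least $2d+2$.
Fix a general point.
Replacing $V$ by $V/y$ and $w$ by $wy^2$, we may assume that $y = 1$ at this point.
Write $L_j = L_j(\psi)$.
Then $\pair{1,\psi^j}$ is zero for $j \le 2l$ and non-zero for $j = 2l+1$.
Pairing with $\psi^{l-1}, \psi^l \in V$ shows that
\begin{equation} \label{eq:cap}
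V \cap L_{l+2} = L_l.
\end{equation}

We first bound the rank of multiplication by $\psi^2$.
A tangent vector $(y',\psi')$ gives elements
\[ a_j = \psi^j y' + j \psi^{j-1} \psi' \in V \quad (0 \le j \le l), \qquad a_{j+1} = 2\psi a_j - \psi^2 a_{j-1}. \]
Consider the map which sends it to $(a_0,a_1) \in (V/L_l)^2$.
On the kernel, all $a_j$ lie in $L_l$ by \eqref{eq:cap}.
Then $\psi' = a_1 - \psi a_0 \in L_{l+1}$ and $\psi^{l-1}\psi' = a_l - \psi a_{l-1} \in L_{l+1}$.
All degrees here are less than $2m$, so $\psi' \in L_2$.
If moreover $\psi' = 0$, then $y'$ and $\psi^l y'$ lie in $L_l$, so $y'$ is constant.
Thus the kernel has dimension at most four.

The target has dimension $2d-2$, so the map is surjective.
Taking $a_1 \in L_l$ and using $a_2 \in V$, we obtain $\psi^2 V \subset V + L_{l+2}$.
Hence $U = Y_{\psi^2}$ has dimension $k \ge m-2 \ge l$.

Squaring is a finite map of $E$, so the functions $\psi^2$ form a family of dimension $\dim \Psi$.
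Lemma~\ref{lem:tangent} gives $\dim U^2 \le 2l-1$.
If $v, \psi v \in U$, then $v$, $\psi v$ and $\psi^2 v$ lie in $Y_\psi = L_{l-1}$, so $v \in L_{l-3}$.
Thus $\dim UL_1 \ge 2k-l+2$.
Since $L_{l-2} \subset U$ and the spaces $UL_j$ increase strictly until they reach $E$, we get
\[ 2l-1 \ge \dim U^2 \ge \dim UL_{l-2} \ge (2k-l+2) + (l-3) = 2k-1. \]
Therefore $k = l = m-2$ and $U^2 = UL_{l-2}$.

Write $U = L_{l-2} \oplus Kv$.
By \eqref{eq:cap} we have $v \notin L_l$, so $V = L_l \oplus Kv$.
As $\psi^2 v \in V$, there are polynomials $q(T) = T^2 - \gamma$ and $p$, with $\deg p \le l$, such that $q(\psi) v = p(\psi)$.
As $v^2 \in UL_{l-2}$, we have $v^2 = g(\psi) + h(\psi) v$ with $\deg g \le 2l-4$ and $\deg h \le l-2$.
It follows that $p^2 = gq^2 + hpq$ as polynomials, since the degrees are at most $2l < 2m$.

So $p/q$ is integral over $K[T]$, and is therefore a polynomial $r$ of degree at most $l-2$.
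Then $v - r(\psi)$ is a non-zero element of $V$ annihilated by $q(\psi)$.
It is supported in at most two points, contrary to \eqref{eq:conn}.
\end{proof}

\begin{cor} \label{cor:gor}
In case \textup{(b)}, the algebra $R(V)$ is Koszul and strongly good.
Moreover, $G/G_3$ is strongly good for $G = R(V)/z$.
\end{cor}

\begin{proof}
The space $(V^2)^\perp$ is the algebra $\{\, a \mid aV \subset V \,\}$.
A non-trivial idempotent in it would give a non-empty proper subset with $\sigma = 0$.
So this algebra is $K$, and hence $V^2 = 1^\perp$ and $V^3 = E$.

Thus $G$ has Hilbert series $1 + nt + nt^2 + t^3$ with $n = m-1 \ge 3$.
The product $G_1 \times G_2 \to G_3$ is $(v,f) \mapsto \pair{v/z,f}$, which is non-degenerate.
So $G$ is Gorenstein.
In degree one, the annihilator of $\varphi z$ is $Y_\varphi/Kz$, and that of $\psi z$ is $Y_\psi/Kz$.
Lemmas~\ref{lem:exact} and \ref{lem:good} now apply.
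\end{proof}

We now drop the standing assumptions on $V$.
Call a graded algebra $A$ with $A_3 = 0$ \emph{admissible} if $A$ is strongly good, $A^\q$ is Koszul, and
\[ \dim A^\q_3 \ge \dim A^\q_4 = \dim A^\q_5 = \cdots. \]
Quadratic covers commute with fibre products over $K$.
So a fibre product of admissible algebras is admissible.
The algebras $K$ and $K[\varepsilon]/(\varepsilon^2)$ are admissible.

\begin{prp} \label{prp:dual}
Suppose that $V^\perp \subset V$ and $V^2 = K^\Gamma$.
Then $A(V) = R(V)/z$ is admissible for general $z \in V$.
\end{prp}

\begin{proof}
We use induction on $|\Gamma|$, the case $|\Gamma| = 1$ being trivial.
Note that
\[ A(V) = K \oplus V/Kz \oplus K^\Gamma/zV \]
has length $|\Gamma|$.
We have $V^\perp(S) \subset V(S) \subset V|_S$, and $\sigma(S)$ is the codimension of the first space in the last.
For non-empty $S$ it is positive, since otherwise $V|_S$ would be self-dual and its square would not be $K^S$.
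We write $S^c = \Gamma \setminus S$.

\emph{Case 1: $V = V(S) \oplus V(S^c)$ for a non-empty proper subset $S$.}
Both summands satisfy the hypotheses.
The class of $z|_S$ is a socle element of degree one, and
\[ A(V) \cong A(V(S)) \times_K A(V(S^c)) \times_K K[\varepsilon]/(\varepsilon^2). \]

From now on we exclude Case 1.
If $\sigma(S) = 1$, the form on $V|_S$ has rank one.
So there is a non-zero linear form $v \mapsto v_*$ on $V$ with
\begin{equation} \label{eq:star}
\pair{u|_S, v|_S} = u_* v_* \qquad (u,v \in V).
\end{equation}
We may assume $z_* \ne 0$.

\emph{Case 2: $\sigma(S) = 1$ for a proper subset $S$ with $|S| \ge 2$.}
Here $V(S) = V^\perp(S)$, and the kernel of $v \mapsto v_*$ is $V(S) \oplus V(S^c)$.
Put $V_1 = V|_S$.
Let $V_2 \subset K^{S^c \sqcup \{*\}}$ consist of the pairs $(v|_{S^c}, v_*)$, and give the new point the weight $1$.
Clearly $V_1$ satisfies the hypotheses.

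The surjection $K^\Gamma \to K^{S^c \sqcup \{*\}}$, $f \mapsto (f|_{S^c}, \pair{f|_S,1})$, sends $uv$ to the product of the images of $u$ and $v$ in $V_2$.
So $V_2^2$ is the whole space.
Choose $v \in V$ with $v_* = 1$.
For $u \in V_2^\perp$, the function equal to $u$ on $S^c$ and to $u_* v$ on $S$ lies in $V^\perp \subset V$, and maps to $u$.
So $V_2^\perp \subset V_2$.

We obtain a homomorphism $A(V) \to A(V_1) \times_K A(V_2)$.
It is bijective in degree one, where both sides are $V(S) \oplus V(S^c)$.
Hence it is surjective, and it is an isomorphism because the lengths agree.
A general $z$ has general images in $V_1$ and $V_2$, so the inductive hypothesis applies.

In the remaining cases, $\sigma(S) \ge 2$ for all proper subsets with $|S| \ge 2$.

\emph{Case 3: $\sigma(\Gamma) = 1$.}
Use \eqref{eq:star} with $S = \Gamma$, and give the new point the weight $-1$.
Then $\widehat V = \{(v,v_*)\}$ is self-dual of dimension $m$, where $|\Gamma| = 2m-1$.
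It satisfies \eqref{eq:conn}, as we see by passing to the complement when $* \in S$.
The map $R(\widehat V) \to R(V)$ is bijective in degrees at most two.
We apply Theorem~\ref{thm:points} to $\widehat V$.

In case (a), let $B$ be the coordinate ring of the rational normal curve modulo $z$.
Its ideal has a linear resolution over the polynomial ring, and $\dim B_j = m-1$ for all $j \ge 1$.
We have $A(V) = B/B_{\ge 3}$, which is admissible by Lemma~\ref{lem:golod}.

In case (b), Corollary~\ref{cor:gor} shows that $R(V)$ modulo one particular unit is strongly good.
By Lemma~\ref{lem:good}(1), so are $R(V)$ and $A(V)$.
Also $R(\widehat V)/z$ is Koszul and vanishes in degrees at least four.
It is the quadratic cover of $A(V)$.

\emph{Case 4: $\sigma(\Gamma) \ge 2$.}
On $\Gamma \sqcup \Gamma$, with weights $(w,-w)$, consider
\[ \widehat V = \{\, (u,v) \in V \times V \mid u - v \in V^\perp \,\}. \]
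It is self-dual of dimension $m = |\Gamma|$.
Let $\widehat\sigma$ be its function $\sigma$.
We check \eqref{eq:conn} for $S = S_1 \sqcup S_2$.
Put $I = S_1 \cap S_2$ and $U = S_1 \cup S_2$, as subsets of $\Gamma$.

If $I$ is empty, then $(u,v) \mapsto u-v$ embeds $\widehat V(S)$ in $V^\perp(U)$.
So $\widehat\sigma(S) \ge \sigma(U) \ge 2$.
If $U = \Gamma$, we apply this to the complement of $S$.
Otherwise $I$ and $U$ are non-empty and proper.
As Case 1 is excluded,
\[ \widehat\sigma(I \sqcup I) = 2(\dim V|_I - \dim V(I)) \ge 2, \]
and likewise for $U$.
Since $\widehat V$ is stable under exchanging the two copies, submodularity gives $2\widehat\sigma(S) \ge \widehat\sigma(I \sqcup I) + \widehat\sigma(U \sqcup U) \ge 4$.

We have $V^\perp \ne 0$, again because Case 1 is excluded.
For $0 \ne u \in V^\perp$, the element $(u,0) \in \widehat V$ has at least $m$ zeros.
This rules out case (a) of Theorem~\ref{thm:points}.
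So $R(\widehat V)$ is Koszul and strongly good.
The diagonal and the first projection make $R(V)$ a retract of it.
Hence $A(V)$ is Koszul and strongly good, and $A(V)^\q = A(V)$.
\end{proof}

\section{The main theorem} \label{sec:main}

Let $\Lambda = C \cap \Z^3$ be a normal affine monoid of rank three, and $K$ any field.
Put $R = K[\Lambda]$, and let $\m$ be its maximal monomial ideal.
Let $\mathcal H$ be the set of irreducible elements of $\Lambda$.
For $\lambda \in \Lambda$, let $\ord \lambda$ be the largest number of non-zero elements with sum $\lambda$.
The tangent cone $\gr R = \bigoplus_k \m^k/\m^{k+1}$ has Hilbert series
\[ H(s,\z) = \sum_{\lambda \in \Lambda} s^{\ord \lambda} \z^\lambda. \]

Let $T = (\gr R)^\q$.
It has generators $x_\alpha$ for $\alpha \in \mathcal H$, and relations
\begin{equation} \label{eq:T}
x_\alpha x_\beta = 0 \quad (\ord(\alpha+\beta) \ge 3), \qquad
x_\alpha x_\beta = x_\gamma x_\delta \quad (\alpha+\beta = \gamma+\delta).
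\end{equation}
Its Hilbert series is denoted by $H^\q(s,\z)$.
Both series are rational, being Hilbert series of finitely generated commutative algebras.

The bounded faces of the convex hull of $\Lambda \setminus \{0\}$ form a polyhedral complex $\Sigma$, the \emph{sail} of $C$.
Each ray in $C$ meets it exactly once, so it is a disc.
Put $a = |\mathcal H| - 3$, and let $b$ be the number of lattice points in the interior of this disc.
Let $c$ be the number of cubics in a minimal system of relations of $\gr R$.

\begin{thm} \label{thm:main}
\begin{enumerate}
\item The algebra $T$ is Koszul. The kernel of $T \to \gr R$ is zero or has a linear resolution over $T$ with generators of degree three.
\item The multi-graded Poincar\'e series of $\Lambda$ is the rational function
\[ P_\Lambda(t,\z) = \frac{t}{(1+t) H^\q(-t,\z) - H(-t,\z)}. \]
\item There is an integer $c'$ with $0 \le c' \le c$ such that
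\[ P_\Lambda(t,1) = \frac{(1+t)^3}{D(t)}, \qquad D(t) = 1 - at + (b-c)t^2 - c't^3. \]
\item There is an $N$ such that $(1+t)^N D(t) P^{R_\m}_M(t)$ is a polynomial for every $R_\m$-module $M$.
\end{enumerate}
\end{thm}

All assertions descend along field extensions, so we assume that $K$ is algebraically closed.
Three propositions connect $R$ with Section~\ref{sec:points}.

Let $h : C \to \R$ be the positively homogeneous function equal to $1$ on $\Sigma$.
It is the minimum of the linear forms defined by the polygons of $\Sigma$.
Thus $h(\lambda+\mu) \ge h(\lambda) + h(\mu)$, with equality if and only if $\lambda$ and $\mu$ lie in the cone over a common polygon.

Triangulate each polygon using all of its lattice points.
A \emph{box point} of a triangle $uvw$ is a non-zero lattice point $\alpha u + \beta v + \gamma w$ with $0 \le \alpha,\beta,\gamma < 1$.
The following argument is classical (cf.\ \cite{Se}).

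\begin{prp} \label{prp:ord}
A box point $p$ has $\alpha,\beta,\gamma > 0$ and $1 < h(p) < 2$.
For every $\lambda \in \Lambda$ we have $\ord \lambda = \lfloor h(\lambda) \rfloor$.
\end{prp}

\begin{proof}
We have $h \ge 1$ on $\Lambda \setminus \{0\}$.
The triangle has no lattice points other than its vertices, so $h(p) = \alpha+\beta+\gamma > 1$.
If $\gamma = 0$, then $u+v-p$ is a non-zero element of $\Lambda$ with $h < 1$, which is impossible.
So all three coefficients are positive.
Then $u+v+w-p$ is also a box point, which gives $h(p) < 2$.

Each $\lambda$ is a sum of vertices of some triangle and of at most one box point.
This sum has $\lfloor h(\lambda) \rfloor$ terms.
No longer sum exists, since $h$ is superadditive.
\end{proof}

Let $\mathfrak n \subset \gr R$ be spanned by the monomials $\lambda$ with $h(\lambda) \notin \Z$.
It is an ideal.
Indeed, if the product of such a $\lambda$ with $\mu$ is non-zero in $\gr R$, then
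\[ h(\lambda+\mu) > \lfloor h(\lambda) \rfloor + \lfloor h(\mu) \rfloor = \lfloor h(\lambda+\mu) \rfloor. \]

The quotient $K[\Sigma] = \gr R/\mathfrak n$ has the basis $\{\, \lambda \mid h(\lambda) \in \Z \,\}$.
The product of two basis elements is their sum if they lie over a common polygon, and zero otherwise.
So $K[\Sigma]$ is the toric face ring of $\Sigma$.
It is reduced, and the ring $K[F]$ belonging to each face $F$ is normal.

\begin{prp} \label{prp:face}
The ring $K[\Sigma]$ is Cohen--Macaulay of dimension three.
For general linear forms $x_1, x_2$ we have $K[\Sigma]/(x_1,x_2) = R(V)$, where $V^2 = K^\Gamma$ and $V^\perp \subset V$ for a suitable unit $w$.
Moreover, $|\Gamma| - \dim V = b$.
\end{prp}

\begin{proof}
For a toric face ring with normal face rings, the cellular complex
\[ 0 \to \bigoplus_{\dim F = 2} K[F] \to \bigoplus_{\dim F = 1} K[F] \to \bigoplus_{\dim F = 0} K[F] \to K \to 0 \]
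is a graded normalized dualizing complex (\cite[Theorem 5.1]{IR}; see also \cite[Theorem 1.1]{OY}).
In degree $\lambda \ne 0$ it computes the local homology of the disc $\Sigma$ at the ray through $\lambda$.
In degree $0$ it computes the reduced homology of $\Sigma$.
So $K[\Sigma]$ is Cohen--Macaulay, and its graded canonical module is the ideal $I$ spanned by the monomials in the interior of $C$.

Since $I_0 = 0$ and $\dim I_1 = b$, an Artinian reduction of $K[\Sigma]$ vanishes in degree three and has dimension $b$ in degree two.
By Bertini's theorem, the Cohen--Macaulay ring $K[\Sigma]/(x_1,x_2)$ is reduced.
So it is $R(V)$ for some $V \subset K^\Gamma$, with $V^2 = K^\Gamma$ and $|\Gamma| - \dim V = b$.

The ring $K[\Sigma]/I$ is Cohen--Macaulay of dimension two, so $x_1, x_2$ is a regular sequence on it.
Hence $I/(x_1,x_2)I \cong \omega(-2)$ embeds in $R(V)$, where $\omega$ is the canonical module of $R(V)$.
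Now $\omega$ is the submodule of $K^\Gamma[t,t^{-1}]$ whose part of degree $j$ is the orthogonal of $R(V)_{-j}$ for the standard form.
After a unit of $V$ is inverted, the embedding becomes multiplication by a unit $e$ of $K^\Gamma$.
In degree one this gives $e\,\omega_{-1} \subset V$.
For $w = 1/e$, the left side is $V^\perp$.
\end{proof}

\begin{prp} \label{prp:red}
There is a regular sequence $J$ of three linear forms in $\gr R$ such that $A = \gr R/J$ is admissible and has Hilbert series $1 + as + bs^2$.
\end{prp}

\begin{proof}
By Proposition~\ref{prp:ord}, the extended Rees algebra of $\m$ is the algebra of the normal monoid $\{\, (\lambda,k) \in \Lambda \times \Z \mid k \le h(\lambda) \,\}$.
So it is Cohen--Macaulay by Hochster's theorem, and so is $\gr R$.
Take three general linear forms for $J$.
They are regular on $\gr R$ and on $K[\Sigma]$, and hence on $\mathfrak n$.
We get an exact sequence
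\[ 0 \to \mathfrak n/J\mathfrak n \to A \to K[\Sigma]/J \to 0. \]

Each monomial of $\mathfrak n$ is uniquely a box point plus a sum of vertices of its triangle.
Thus $\mathfrak n$ has Hilbert series $rs/(1-s)^3$, where $r$ is the number of box points.
So $\mathfrak n/J\mathfrak n$ is an ideal of $A$ concentrated in degree one.
It follows that $A$ is the fibre product of $K[\Sigma]/J$ and $r$ copies of $K[\varepsilon]/(\varepsilon^2)$.
Propositions~\ref{prp:face} and \ref{prp:dual} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J = (x_1,x_2,x_3)$ and $A$ be as in Proposition~\ref{prp:red}.
The algebra $T/J = A^\q$ is Koszul.
For $i = 0,1,2$, the map $T/(x_1,\dots,x_i) \to \gr R/(x_1,\dots,x_i)$ is bijective in degrees at most two.
So $x_{i+1}$ acts injectively on its source in those degrees.
Three applications of Lemma~\ref{lem:lift} show that $J$ is regular on $T$ and that $T$ is Koszul.

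Let $\mathfrak a$ be the kernel of $T \to \gr R$.
Then $J$ is regular on $\mathfrak a$, and $\mathfrak a/J\mathfrak a = A^\q_{\ge 3}$, which has a linear resolution over $A^\q$.
This proves (1), and shows that $\dim A^\q_3 = c$.

By Lemma~\ref{lem:golod}, the map $T \to \gr R$ is Golod.
The construction respects the multi-grading.
Since $K$ and $\mathfrak a$ have linear resolutions over $T$, their multi-graded Poincar\'e series are
\[ P^T_K = \frac{1}{H^\q(-t,\z)}, \qquad
P^T_{\mathfrak a} = \frac{H^\q(-t,\z) - H(-t,\z)}{(-t)^3 H^\q(-t,\z)}. \]
Substituting in $P^{\gr R}_K = P^T_K/(1 - t^2 P^T_{\mathfrak a})$, we obtain the right side of (2).

Lift $J$ to a regular sequence in $R_\m$.
The quotient is a local $K$-algebra with associated graded ring $A$.
As the cube of its maximal ideal is zero, it is isomorphic to $A$.
By Lemma~\ref{lem:good}(1), the ring $R_\m$ is strongly good, and
\[ P^{R_\m}_K(t) = (1+t)^3 P^A_K(t) = P^{\gr R}_K(t). \]
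Filtering the bar complex shows that each multi-graded Betti number of $K$ over $R$ is at most the corresponding one over $\gr R$.
The totals agree in each homological degree, so equality holds throughout.
This proves (2).

Let $c - c'$ be the common dimension of the $A^\q_j$ for $j \ge 4$.
Then
\begin{align*}
(1-s)^3 H(s,1) &= 1 + as + bs^2, \\
(1-s)^3 H^\q(s,1) &= 1 + as + bs^2 + cs^3 + (c-c')s^4/(1-s).
\end{align*}
Inserting these in (2) gives (3).
Finally, (4) follows from (3) and the fact that $R_\m$ is strongly good.
\end{proof}

\section{Applications} \label{sec:app}

\begin{cor}
Let $\Lambda$ be a normal affine monoid of rank three.
Then $P_\Lambda(t,\z)$ does not depend on $K$.
For $\lambda \ne 0$, the group $\widetilde H_{i-2}(\F(\lambda;\Lambda);\Z)$ is free, and its rank is the coefficient of $t^i \z^\lambda$ in Theorem~\ref{thm:main}\textup{(2)}.
\end{cor}

\begin{proof}
By \eqref{eq:T}, a basis of $T$ is given by those classes of monomials, modulo the binomial relations, which contain no multiple of a monomial relation.
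So $H^\q$, like $H$, is independent of $K$.
By \eqref{eq:LS}, the finite complex $\F(\lambda;\Lambda)$ has the same Betti numbers over all fields.
The universal coefficient theorem then excludes torsion.
\end{proof}

Theorem~\ref{thm:main}(1) also extends the Koszulness of quadratic polygonal algebras \cite{BGT} to all cones of dimension three.

\begin{cor}
The tangent cone of a normal affine monoid algebra of dimension three is defined by quadrics and cubics.
It is Koszul if and only if it is quadratic.
\end{cor}

The negative half of the next statement rests on the observation of Roos~\cite{Ro} that a tensor product of two square-zero algebras can have badly behaved modules.
We include a short argument.

\begin{cor}
Let $K$ be a field and $d \ge 1$.
All modules over $K[\Lambda]_\m$ have rational Poincar\'e series, for all normal affine monoids $\Lambda$ of rank $d$, if and only if $d \le 3$.
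\end{cor}

\begin{proof}
For $d \le 3$, apply Theorem~\ref{thm:main} to $\Lambda \times \N^{3-d}$ and use Lemma~\ref{lem:good}(1).

Let $d \ge 4$.
By Shearer~\cite{Sh}, there is a finitely presented non-commutative graded algebra $B$, generated by $n$ elements of degree one, whose Hilbert series is irrational.
Let $\Lambda_0 = \{\, (i,j) \in \N^2 \mid n+1 \text{ divides } i+j \,\}$ and $\Lambda = \Lambda_0^2 \times \N^{d-4}$.
Modulo a regular sequence of $d$ linear forms, $K[\Lambda]$ becomes $A = A_0 \otimes A_0$, where $A_0 = K \oplus K^n$ has square-zero maximal ideal.
The algebra $U = \Ext_A(K,K)$ is the graded tensor product of two free algebras on $n$ generators.

Choose $r$ at least the degree of every relation of $B$.
Left multiplication and signed right multiplication make $Y = B_{\ge r}$ a $U$-module, which we shift to start in degree zero.
It has a linear presentation
\[ U(-1)^{n_1} \to U^{n_0} \to Y \to 0. \]
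Indeed, the linear relations allow a marked subword of length $r$ to be moved through a word, and every relation of $B$ fits inside that subword.

Dualizing the presentation matrix defines an $A$-module $M = K^{n_0} \oplus K^{n_1}$ in degrees zero and one.
The long exact sequence for $\Ext_A(M,K)$ has this matrix as its connecting map.
Writing $H_Y$ for the Hilbert series of $Y$, we get
\[ P^A_M(t) = (1 + t^{-1}) H_Y(t) + \frac{n_1 - n_0 t^{-1}}{(1-nt)^2}. \]
This is irrational, and so is $P^{K[\Lambda]_\m}_M = (1+t)^d P^A_M$.
\end{proof}

\section{Examples} \label{sec:exa}

\begin{exa}
If the sail has no interior lattice point, then $P_\Lambda(t,\z) = 1/H(-t,\z)$ and $P_\Lambda(t,1) = (1+t)^3/(1-at)$.
\end{exa}

\begin{proof}
Here $b = 0$, so $A_2 = 0$ and $A^\q = A$.
Hence $c = 0$ and $T = \gr R$.
\end{proof}

The last two examples illustrate the two alternatives of Theorem~\ref{thm:points}.

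\begin{exa}
Let $g \ge 1$, and let $\Lambda$ be the monoid of the cone over the triangle with vertices $(0,1)$, $(-1,-1)$ and $(g,0)$.
Then $K[\Lambda]$ has $g$ minimal cubic relations, and $P_\Lambda(t,1) = (1+t)^3/(1-gt)$.
\end{exa}

\begin{proof}
The lattice points of the triangle are $(0,1)$, $(-1,-1)$ and $(j,0)$ for $0 \le j \le g$.
So $a = b = g$.
The first two points occur in no quadratic relation.
Thus $T$ is a polynomial ring in two variables over the coordinate ring of the rational normal curve of degree $g$.
This gives $(1-s)^3 H^\q(s,1) = 1 + gs/(1-s)$, so $c = g$ and $c' = 0$.
\end{proof}

\begin{exa}
Let $\Lambda = \N^3 \cap (7\Z^3 + \Z(1,2,4))$.
Let $\varepsilon_1, \varepsilon_2, \varepsilon_3$ be seven times the unit vectors, and put $\alpha_1 = (1,2,4)$, $\alpha_2 = (2,4,1)$ and $\alpha_3 = (4,1,2)$.
Then
\[ P_\Lambda(t,\z) = \frac{\prod_{i=1}^3 (1 + t\z^{\varepsilon_i})}{\prod_{i=1}^3 (1 - t\z^{\alpha_i}) - t^2 \z^{(7,7,7)}}. \]
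\end{exa}

\begin{proof}
The six listed points generate $\Lambda$ and lie in one plane.
The quadratic relations are $2\alpha_1 = \alpha_2 + \varepsilon_3$, $2\alpha_2 = \alpha_3 + \varepsilon_2$ and $2\alpha_3 = \alpha_1 + \varepsilon_1$.
They form a complete intersection, so
\[ H^\q(s,\z) = \prod_i \frac{1 + s\z^{\alpha_i}}{1 - s\z^{\varepsilon_i}}. \]
Each element of $\Lambda$ is uniquely a sum of $\varepsilon_i$'s and of at most two distinct $\alpha_i$'s.
Hence $H^\q - H = s^3 \z^{(7,7,7)}/\prod_i (1 - s\z^{\varepsilon_i})$, and Theorem~\ref{thm:main}(2) gives the formula.
\end{proof}

\end{document}
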